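\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}

\title[The index upper bound without neck analysis]{The index upper bound for sequences of harmonic maps without neck analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that index plus nullity is upper semicontinuous along a bubbling sequence of harmonic maps from a closed Riemann surface into a closed manifold. The key step is a Sobolev inequality for the measure $(1+|\nabla u|^2)\,dv_g$ whose constant is controlled by the energy of the harmonic map $u$. Given this inequality, the neck regions are handled by one application of H\"older's inequality. No decay estimates on necks and no analysis of the eigenvalue equation are needed.

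The same proof applies to critical points of general two-dimensional conformally invariant variational problems.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed Riemann surface and let $N\subset\R^n$ be a smooth closed submanifold with second fundamental form $A$. A map $u:M\to N$ is harmonic if it is critical for
\[
E(u)=\frac12\int_M|\nabla u|^2\,dv_g,
\]
that is, if $-\Delta u=A_u(\nabla u,\nabla u)$. From any sequence of harmonic maps $u_k$ of bounded energy one can extract a subsequence which converges to a harmonic map $u_0:M\to N$ together with finitely many bubbles $\omega_i:S^2\to N$, and no energy is lost in the process \cite{sacks81,jost,parker96,ding95}. The precise statement is given in section~\ref{sec.bubbling}.

We are concerned with the second variation
\[
Q_u(X)=\int_M q_u(X)\,dv_g,\qquad q_u(X)=|\nabla X|^2-\langle A_u(\nabla u,\nabla u),A_u(X,X)\rangle .
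\]
It is defined on the space $W^{1,2}(M,u^*TN)$ of those $X\in W^{1,2}(M,\R^n)$ which are tangent to $N$ along $u$ almost everywhere. The index $\Ind(u)$ is the largest dimension of a subspace on which $Q_u$ is negative definite, and the nullity $\Nul(u)$ is the dimension of the kernel of $Q_u$. A cut-off argument bounds $\liminf_k\Ind(u_k)$ from below by $\Ind(u_0)+\sum_i\Ind(\omega_i)$, see \cite{mooreream,stern,hirschlamm}. The subject of this paper is the harder bound in the opposite direction, which is the main result of Hirsch and Lamm \cite[Theorem 1.2]{hirschlamm}.

\begin{theorem}\label{main}
Let $u_k:M\to N$ be harmonic maps of uniformly bounded energy which bubble converge to $u_0$ and the bubbles $\omega_1,\dots,\omega_L$. Then
\[
\limsup_{k\to\infty}\big(\Ind(u_k)+\Nul(u_k)\big)\le \Ind(u_0)+\Nul(u_0)+\sum_{i=1}^L\big(\Ind(\omega_i)+\Nul(\omega_i)\big).
\]
\end{theorem}

We know of three earlier proofs. The first, by Yin \cite{yin1,yin2}, rests on a refined asymptotic analysis of the necks which join the bubbles to the base. Da Lio, Gianocca and Rivi\`ere \cite{dalio} treat all conformally invariant Lagrangians. They derive pointwise gradient bounds on the necks from $L^{2,1}$-quantization and weighted Wente estimates, and then diagonalize $Q_{u_k}$ with respect to a weight adapted to these bounds. Hirsch and Lamm \cite{hirschlamm} obtain their weight from a special embedding of $N$, prove exponential decay of $\nabla u_k$ along the necks, and deduce $L^\infty$-bounds for the eigenfunctions there. The recent work \cite{drs} on degenerating domains builds on the pointwise estimates of \cite{dalio}.

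Our proof replaces all of this by one global inequality. For $d\mu_u=(1+|\nabla u|^2)\,dv_g$ we show that
\begin{equation}\label{eq.sobolev}
\Big(\int_M|X|^4\,d\mu_u\Big)^{1/2}\le C\Big(\int_M|\nabla X|^2\,dv_g+\int_M|X|^2\,d\mu_u\Big),
\end{equation}
where $C$ depends on the harmonic map $u$ only through a bound for its energy. The reason is that, after adding two harmonic components, $u$ locally becomes a conformal immersion with bounded mean curvature and with area measure comparable to $\mu_u$. For this immersion \eqref{eq.sobolev} follows from the Michael--Simon inequality.

By \eqref{eq.sobolev}, a vector field with $Q_u(X)\le0$ cannot concentrate its $L^2(\mu_u)$-norm on a set of small $\mu_u$-measure. The neck region is such a set, and we need to know nothing else about it. In particular we never cut it into annuli, so bubbles on bubbles and constant (``ghost'') components of the bubble tree require no discussion. What remains is weak compactness in $W^{1,2}$ and a dimension count.

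\medskip
Section \ref{sec.bubbling} recalls bubble convergence, and section \ref{sec.index} collects the elementary facts on $\mu_u$ and the index.

\medskip
Section \ref{sec.upper} contains the proofs of \eqref{eq.sobolev} and of Theorem \ref{main}.

\medskip
Section \ref{sec.general} treats conformally invariant problems. In the appendix we include the short proof of the Michael--Simon inequality for surfaces.

\begin{remark}
Several ingredients are borrowed. Measuring variations with a $k$-dependent weight is the strategy of \cite{dalio,hirschlamm}. The norm of $L^2(\mu_u)$ is equivalent to the one introduced in \cite{hirschlamm}, and we obtain local bounds on the bubbles as is done there. Making a map conformal by adding harmonic components is a classical device, see \cite{grueter,jost,parker96}. Sobolev inequalities on minimal submanifolds were used to bound their index in \cite{chengtysk,ejirimicallef}. Workman \cite{workman} used a Lorentz--Sobolev inequality on necks to prove an analogue of Theorem \ref{main} for minimal and CMC hypersurfaces of dimension at least three. What we have not found in the literature is the use of \eqref{eq.sobolev} to deduce Theorem \ref{main} directly from the energy identity.
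\end{remark}

\section{Review of bubble convergence}\label{sec.bubbling}
To treat the base and the bubbles together we put $S_0=M$, $\omega_0=u_0$ and $m_k^0=\mathrm{id}_M$. For $i\ge1$ we let $S_i=S^2=\C\cup\{\infty\}$ with the round metric.

\begin{definition}\label{def.bubble}
Let $\omega_i:S_i\to N$, $0\le i\le L$, be harmonic maps, non-constant for $i\geq1$. The sequence $u_k$ \emph{bubble converges} to $\omega_0,\dots,\omega_L$ if there are finite sets $\Sigma_i\subset S_i$, containing $\infty$ for $i\ge1$, and dilations $m_k^i(z)=p_k^i+r_k^iz$ for $i\geq 1$, with $r_k^i\to0$ and written in a holomorphic chart around $\lim_kp_k^i$, such that
\begin{enumerate}
\item[(B1)] $u_k\circ m_k^i\to\omega_i$ in $C^1_{loc}(S_i\setminus\Sigma_i)$ for $0\le i\le L$,
\item[(B2)] $r_k^i/r_k^j+r_k^j/r_k^i+\dist(p_k^i,p_k^j)/(r_k^i+r_k^j)\to\infty$ for $1\le i<j\le L$,
\item[(B3)] $E(u_k)\to\sum_{i=0}^LE(\omega_i)$.
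\end{enumerate}
\end{definition}

The compactness theorem quoted in the introduction says that every sequence of harmonic maps of bounded energy has such a subsequence. Condition (B3) is the energy identity. The no-neck property will not be used.

For small $\delta>0$ let $K_i^\delta$ be the complement in $S_i$ of the open discs of radius $\delta$ around the points of $\Sigma_i$. It is compact and connected, with smooth boundary. For large $k$ the sets $m_k^i(K_i^\delta)$, $0\le i\le L$, are pairwise disjoint. Otherwise (B2) would give $i\ne j$, $j\geq1$, and a subsequence along which $(m_k^i)^{-1}\circ m_k^j$ converges locally uniformly to a point of $K_i^\delta$. Near this point $\nabla(u_k\circ m_k^i)$ is bounded, so $\omega_j$ would be constant. We call
\[
\Omega_k^\delta=M\setminus\bigcup_{i=0}^Lm_k^i(K_i^\delta)
\]
the \emph{neck region}.

\section{The weighted measure and the index}\label{sec.index}
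With a constant $\Lambda=\Lambda(N)$, every harmonic map $u$ satisfies
\begin{gather}
\langle\Delta u,du\rangle=0,\qquad|\Delta u|\le\Lambda|\nabla u|^2,\label{eq.structure}\\
q_u(X)\ge\tfrac12|\nabla X|^2-\Lambda|\nabla u|^2|X|^2.\label{eq.garding}
\end{gather}
These conditions, as well as $|\nabla u|^2dv_g$, $|\nabla X|^2dv_g$ and $q_u(X)\,dv_g$, are invariant under conformal changes of $g$.

\begin{definition}
We set $d\mu_u=(1+|\nabla u|^2)\,dv_g$ and $\mu_k=\mu_{u_k}$. On the limit surfaces we use $\nu_0=\mu_{u_0}$ and $d\nu_i=|\nabla\omega_i|^2\,dv_{S^2}$ for $i\ge1$.
\end{definition}

By (B1), and since $r_k^i\to0$ for $i\geq1$,
\begin{equation}\label{eq.density}
\text{the density of $(m_k^i)^*\mu_k$ converges to that of $\nu_i$ uniformly on $K_i^\delta$.}
\end{equation}
By (B3) we have $\mu_k(M)\to\sum_i\nu_i(S_i)$. Subtracting the measures of the disjoint sets $m_k^i(K_i^\delta)$, we find
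\begin{equation}\label{eq.smallneck}
\lim_{k\to\infty}\mu_k(\Omega_k^\delta)=\sum_{i=0}^L\nu_i(S_i\setminus K_i^\delta)=:\varepsilon(\delta),\qquad\lim_{\delta\to0}\varepsilon(\delta)=0.
\end{equation}

About the index we need only a standard fact concerning a single map.

\begin{lemma}\label{lem.index}
For a harmonic map $u$ from a closed surface $S$ there is a splitting $W^{1,2}(S,u^*TN)=V(u)\oplus V^+(u)$ such that $\dim V(u)=\Ind(u)+\Nul(u)<\infty$, $Q_u\le0$ on $V(u)$, and $Q_u>0$ on $V^+(u)\setminus\{0\}$.
\end{lemma}
\begin{proof}
By \eqref{eq.garding}, $Q_u$ becomes coercive after adding a multiple of the squared $L^2$-norm. By Rellich's theorem and the spectral theorem it is therefore diagonalized by an $L^2$-orthonormal basis, with eigenvalues tending to $+\infty$. Let $V(u)$ be spanned by the basis vectors with non-positive eigenvalue, and let $V^+(u)$ be its $L^2$-orthogonal complement in $W^{1,2}(S,u^*TN)$.
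\end{proof}

\section{Index upper bound}\label{sec.upper}
We derive Theorem \ref{main} from the following compactness statement. The vector fields in it are not required to solve any equation.

\begin{theorem}\label{thm.compact}
Let $u_k$ be as in Theorem \ref{main} and let $X_k\in W^{1,2}(M,u_k^*TN)$ satisfy
\[
\int_M|X_k|^2\,d\mu_k=1,\qquad Q_{u_k}(X_k)\le0.
\]
Then there are $Z_i\in W^{1,2}(S_i,\omega_i^*TN)$, $0\le i\le L$, such that along a subsequence $X_k\circ m_k^i\rightharpoonup Z_i$ weakly in $W^{1,2}_{loc}(S_i\setminus\Sigma_i)$, and
\begin{equation}\label{eq.limit}
\sum_{i=0}^L\int_{S_i}|Z_i|^2\,d\nu_i=1,\qquad\sum_{i=0}^LQ_{\omega_i}(Z_i)\le0.
\end{equation}
\end{theorem}

The proof occupies the next three subsections. We note at once that the hypotheses and \eqref{eq.garding} give
\begin{equation}\label{eq.apriori}
\int_M|\nabla X_k|^2\,dv_g\le2\Lambda.
\end{equation}

\subsection{A uniform Sobolev inequality}
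Let $B_r\subset\C$ be the disc of radius $r$ about the origin. We use the Michael--Simon inequality \cite{michaelsimon} in the following form, which is proved in the appendix.

\begin{lemma}\label{lem.ms}
Let $F\in C^2(B_1,\R^l)$ be a conformal immersion, so that $\partial_1F\perp\partial_2F$ and $\rho:=|\partial_1F|=|\partial_2F|>0$. Then every Lipschitz function $f\ge0$ with compact support in $B_1$ satisfies
\[
\Big(2\pi\int f^2\rho^2\,dx\Big)^{1/2}\le\int\big(\rho|\nabla f|+f|\Delta F|\big)\,dx.
\]
\end{lemma}

\begin{proposition}\label{prop.sobolev}
Let $u\in C^2(M,\R^n)$ satisfy \eqref{eq.structure} and $E(u)\le E_0$. Then \eqref{eq.sobolev} holds for all $X\in W^{1,2}(M,\R^n)$, with $C=C(M,g,\Lambda,E_0)$.
\end{proposition}
\begin{proof}
Fix finitely many holomorphic charts with image $B_2$ such that the corresponding discs $B_1$ cover $M$. By density and a fixed partition of unity we may assume that $X$ is smooth and compactly supported in one of the discs $B_1$. We compute in the euclidean metric of this chart.

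The Hopf differential $\phi=\sum_a(\partial_zu^a)^2$ is holomorphic, since \eqref{eq.structure} gives $\partial_{\bar z}\phi=\frac12\sum_a\Delta u^a\,\partial_zu^a=0$. As $|\phi|\le\frac14|\nabla u|^2$, the mean value property yields
\begin{equation}\label{eq.hopf}
\sup_{B_1}|\phi|\le\frac1\pi\int_{B_2}|\phi|\,dx\le\frac{E_0}{2\pi}.
\end{equation}
Define a harmonic function $h:B_1\to\R^2$ and a map $F:B_1\to\R^{n+2}$ by
\[
h(z)=\operatorname{Re}\int_0^z\big(1-\phi,\ \mathrm{i}(1+\phi)\big)\,d\zeta,\qquad F=(u,h).
\]
Then $\sum_a(\partial_zF^a)^2=\phi+\frac14(1-\phi)^2-\frac14(1+\phi)^2=0$. Thus $F$ is a conformal immersion, with
\[
\rho^2=\tfrac12|\nabla F|^2=1+|\phi|^2+\tfrac12|\nabla u|^2,\qquad|\Delta F|=|\Delta u|\le2\Lambda\rho^2.
\]
Lemma \ref{lem.ms} with $f=|X|^2$ gives
\begin{align*}
\Big(2\pi\int|X|^4\rho^2\,dx\Big)^{1/2}&\le\int\big(2\rho|X||\nabla X|+2\Lambda\rho^2|X|^2\big)\,dx\\
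&\le\int|\nabla X|^2\,dx+(1+2\Lambda)\int|X|^2\rho^2\,dx.
\end{align*}
By \eqref{eq.hopf} the measures $\rho^2dx$ and $\mu_u$ are comparable on $B_1$, with constants depending only on $g$, the chart and $E_0$. This proves \eqref{eq.sobolev}.
\end{proof}

\subsection{Convergence on the base and on the bubbles}
Fix $0\le i\le L$ and write $Y_k=X_k\circ m_k^i$. Choose a closed disc $D\subset S_i\setminus\Sigma_i$ on which $\nu_i$ has positive density. For $i\ge1$ this is possible because $\omega_i$ is not constant. By \eqref{eq.density} and the normalization of $X_k$, the sequence $Y_k$ is bounded in $L^2(D)$ for large $k$. For $K=K_i^\delta$ with $\delta$ small, and also for $K=S_i$, we have the Poincar\'e inequality
\begin{equation}\label{eq.poincare}
\|Y\|_{L^2(K)}\le C(K,D)\big(\|\nabla Y\|_{L^2(K)}+\|Y\|_{L^2(D)}\big),\qquad Y\in W^{1,2}(K).
\end{equation}
Together with \eqref{eq.apriori} and conformal invariance, it shows that $Y_k$ is bounded in each $W^{1,2}(K_i^\delta)$. A diagonal subsequence therefore converges to some $Z_i$, weakly in $W^{1,2}$ and strongly in $L^2$ on every $K_i^\delta$. By (B1) the limit is tangent to $N$ along $\omega_i$, and by \eqref{eq.apriori} we have $\int_{S_i\setminus\Sigma_i}|\nabla Z_i|^2\le2\Lambda$.

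The punctures are removable. Indeed, if we truncate the components of $Z_i$ at $\pm T$, we obtain functions in $W^{1,2}(S_i)$, because points have zero capacity. By \eqref{eq.poincare} with $K=S_i$ their norms are bounded independently of $T$. Letting $T\to\infty$ gives $Z_i\in W^{1,2}(S_i,\omega_i^*TN)$.

Finally, for each small $\delta$,
\begin{align}
\lim_{k\to\infty}\int_{m_k^i(K_i^\delta)}|X_k|^2\,d\mu_k&=\int_{K_i^\delta}|Z_i|^2\,d\nu_i,\label{eq.mass}\\
\liminf_{k\to\infty}\int_{m_k^i(K_i^\delta)}q_{u_k}(X_k)\,dv_g&\ge\int_{K_i^\delta}q_{\omega_i}(Z_i)\,dv_{S_i}.\label{eq.lsc}
\end{align}
The first line follows from \eqref{eq.density}. In the second, the integral on the left equals $\int_{K_i^\delta}q_{u_k\circ m_k^i}(Y_k)\,dv_{S_i}$. Its Dirichlet part is weakly lower semicontinuous. The remaining part converges, since its coefficients converge uniformly by (B1).

\subsection{The neck region}
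By \eqref{eq.apriori} and Proposition \ref{prop.sobolev}, the integrals $\int_M|X_k|^4\,d\mu_k$ are bounded independently of $k$. H\"older's inequality and \eqref{eq.smallneck} give
\begin{equation}\label{eq.neck}
\limsup_{k\to\infty}\int_{\Omega_k^\delta}|X_k|^2\,d\mu_k\le C\lim_{k\to\infty}\mu_k(\Omega_k^\delta)^{1/2}=C\varepsilon(\delta)^{1/2},
\end{equation}
with $C$ independent of $\delta$. By \eqref{eq.garding} this implies
\begin{equation}\label{eq.neckq}
\liminf_{k\to\infty}\int_{\Omega_k^\delta}q_{u_k}(X_k)\,dv_g\ge-\Lambda C\varepsilon(\delta)^{1/2}.
\end{equation}
Now split $M$ into $\Omega_k^\delta$ and the sets $m_k^i(K_i^\delta)$. Combining \eqref{eq.mass} with \eqref{eq.neck}, and \eqref{eq.lsc} with \eqref{eq.neckq}, we obtain
\[
\Big|1-\sum_{i=0}^L\int_{K_i^\delta}|Z_i|^2\,d\nu_i\Big|\le C\varepsilon(\delta)^{1/2},\qquad
\sum_{i=0}^L\int_{K_i^\delta}q_{\omega_i}(Z_i)\,dv_{S_i}\le\Lambda C\varepsilon(\delta)^{1/2}.
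\]
Since $Z_i\in W^{1,2}(S_i)$, we may let $\delta\to0$. This gives \eqref{eq.limit} and proves Theorem~\ref{thm.compact}.\qed

\subsection{Counting dimensions and the proof of Theorem \ref{main}}
Let $d$ be a positive integer with $d\le\limsup_k(\Ind(u_k)+\Nul(u_k))$. Along a subsequence, Lemma \ref{lem.index} provides $X_k^1,\dots,X_k^d\in V(u_k)$ which are orthonormal in $L^2(\mu_k)$. Applying Theorem \ref{thm.compact} to these $d$ sequences in turn, we obtain a common subsequence and limits
\[
Z^\alpha=(Z_0^\alpha,\dots,Z_L^\alpha)\in\mathcal H:=\bigoplus_{i=0}^LW^{1,2}(S_i,\omega_i^*TN),\qquad1\le\alpha\le d.
\]
For any unit vector $a\in\R^d$ the sequence $\sum_\alpha a_\alpha X_k^\alpha\in V(u_k)$ also satisfies the hypotheses of Theorem \ref{thm.compact}. By uniqueness of weak limits, \eqref{eq.limit} holds for $\sum_\alpha a_\alpha Z^\alpha$.

The first part of \eqref{eq.limit} shows that $Z^1,\dots,Z^d$ are linearly independent. The second part shows that their span meets $\bigoplus_iV^+(\omega_i)$ only in $0$. Hence $d$ is at most the codimension of $\bigoplus_iV^+(\omega_i)$ in $\mathcal H$, which is $\sum_{i=0}^L(\Ind(\omega_i)+\Nul(\omega_i))$.\qed

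\section{The case of conformally invariant variational problems}\label{sec.general}
Let $\varpi$ be a two-form on $N$, with $N$ and $\varpi$ of class $C^3$ as in \cite[Section 6]{hirschlamm}, and consider
\[
\mathcal E(u)=E(u)+\int_Mu^*\varpi .
\]
Critical points of $\mathcal E$ are of class $C^2$ by \cite{riviere} and elliptic regularity. Sequences of critical points with bounded Dirichlet energy subconverge in the sense of Definition~\ref{def.bubble}, with limits $\omega_i$ that are critical for $\mathcal E$, see \cite{laurainriviere,lammsharp}. We recover the following result of \cite{dalio}, where it is proved under weaker regularity assumptions on the data.

\begin{theorem}
Theorem \ref{main} holds for critical points of $\mathcal E$, with index and nullity taken with respect to $\mathcal E$.
\end{theorem}
\begin{proof}
Define the tensor $H$ on $N$ by $\langle H(v,w),\xi\rangle=d\varpi(\xi,v,w)$, and extend it to $v,w\in\R^n$ by tangential projection. In a holomorphic chart the Euler--Lagrange equation is
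\[
-\Delta u=A_u(\nabla u,\nabla u)-H_u(\partial_1u,\partial_2u).
\]
Since $d\varpi$ is alternating, \eqref{eq.structure} holds with $\Lambda=\Lambda(N,\varpi)$. The integrand of the second variation (see \cite{dalio}) is obtained by adding to $q_u(X)\,dx$ the conformally invariant expression
\[
\big\langle X,\ H_u(\partial_1X,\partial_2u)+H_u(\partial_1u,\partial_2X)+(\nabla_XH)_u(\partial_1u,\partial_2u)\big\rangle\,dx.
\]
The new terms are bounded by $C(|\nabla u||X||\nabla X|+|\nabla u|^2|X|^2)$, so Young's inequality gives \eqref{eq.garding} after enlarging $\Lambda$. They also pass to the limit in \eqref{eq.lsc}: they are at most linear in $\nabla Y_k$, which converges weakly in $L^2$, while $Y_k$ converges strongly in $L^2$ and the coefficients converge uniformly. Sections \ref{sec.index} and \ref{sec.upper} use no other property of the functional.
\end{proof}

\appendix
\section{The Michael--Simon inequality for surfaces}
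The following argument is due to L.~Simon, see \cite{topping}. We write it in conformal coordinates.

\begin{proof}[Proof of Lemma \ref{lem.ms}]
Put $G=\rho|\nabla f|+f|\Delta F|$. Fix $y\in B_1$ and $\tau>0$, and let $R=F-F(y)$ and $s=(|R|^2+\tau^2)^{1/2}$. The zeros of $R$ are isolated because $F$ is an immersion. Since $\partial_1F/\rho$ and $\partial_2F/\rho$ are orthonormal, we have for $p\in\{1,2\}$
\[
\big\langle\nabla F,\nabla(s^{-p}R)\big\rangle=\frac{2\rho^2}{s^p}-\frac{p}{s^{p+2}}\sum_{j=1}^2\langle R,\partial_jF\rangle^2\ge\rho^2\,\frac{2s^2-p|R|^2}{s^{p+2}}.
\]
We multiply by $f$ and integrate by parts. As $|\sum_j\partial_jf\,\partial_jF|=\rho|\nabla f|$, the integral of the left-hand side is at most $\int Gs^{-p}|R|\,dx$. The cases $p=1$ and $p=2$ give
\[
\int\frac{f\rho^2}{s}\,dx\le\int G\,dx,\qquad\int\frac{2\tau^2f\rho^2}{s^4}\,dx\le\int\frac{G}{|R|}\,dx.
\]
On the left of the second inequality we substitute $x=y+\tau w$. As $\tau\to0$ the new integrand tends pointwise to $2f(y)\rho(y)^2(1+\rho(y)^2|w|^2)^{-2}$, whose integral over $\C$ is $2\pi f(y)$. Fatou's lemma, applied to both inequalities, shows that for every $y\in B_1$
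\[
\int\frac{f(x)\rho(x)^2}{|F(x)-F(y)|}\,dx\le\int G\,dx,\qquad2\pi f(y)\le\int\frac{G(x)}{|F(x)-F(y)|}\,dx.
\]
Multiply the second inequality by $f(y)\rho(y)^2$, integrate in $y$, and use Tonelli's theorem and the first inequality. The result is
\[
2\pi\int f^2\rho^2\,dy\le\int G(x)\int\frac{f(y)\rho(y)^2}{|F(x)-F(y)|}\,dy\,dx\le\Big(\int G\,dx\Big)^2.\qedhere
\]
\end{proof}

\begin{remark}
The energy identity (B3) is part of the hypothesis of Theorem \ref{main}, but it does not conceal a decay estimate either. In the spirit of \cite{jost,parker96}, the absence of energy on annular necks follows from Lemma \ref{lem.ms} as well. Let $F$ be as in the proof of Proposition \ref{prop.sobolev}. Consider an annulus in $B_1$, conformally $[a-1,b+1]\times S^1$, in which every piece $[t,t+1]\times S^1$ has area at most $\eta$ with respect to $\rho^2dx$. Let $\alpha(t)$ be the area of $[a,t]\times S^1$, $a\le t\le b$. Taking $f=1$ there and cutting off linearly on the two adjacent pieces, we get
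\[
\sqrt{2\pi\alpha(t)}\le2\sqrt{2\pi\eta}+2\Lambda(\alpha(t)+2\eta).
\]
If $\eta$ is small in terms of $\Lambda$, this excludes $\alpha(t)=9\eta$. By continuity $\alpha(b)<9\eta$, however long the annulus is.
\end{remark}

\end{document}
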